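\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Large-scale behavior of a particle system with local constraints and weak mean-field interaction:\\ Synchronization and traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In conservative parallel simulation, a processor may advance its local time only when it is not ahead of its neighbors in a fixed lattice. Under this rule alone the local times drift apart. In mean-field models the local times stay together and form a traveling wave, but these models replace the neighbors by randomly polled processors. We analyze, for unit time increments, the system that has both the lattice constraint and the polling. On a ring, we prove that arbitrarily rare polling gives a steady-state exponential moment bound on the spread of the local times, uniformly in the number of processors. This remains true when polling is confined to a suitable fixed graph of bounded degree. We also prove that the large-scale system has a unique traveling wave, that the wave is attracting, and that the stationary distributions concentrate on it. In any lattice dimension, the same conclusions hold whenever polling lowers the speed at all. No closed equation, conservation law or exact solution is available. The proofs rely on a nonlinear last passage percolation, and on the fact that the position of a geodesic cannot be predictable from both its past and its future.
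\end{abstract}

\section{Introduction}

This paper studies particles that are subject to two interactions at once. One is a hard constraint imposed by neighbors in a fixed lattice. The other is a mean-field interaction through a particle's quantile. We ask whether the second, however weak, keeps the particles together and organizes them into a traveling wave.

\subsection{The particle system.}

The particles are indexed by the $n=N^d$ sites of the torus $\Lambda=(\Z/N\Z)^d$. Particle $x$ has an integer location $X_x(t)$, with $X_x(0)=0$. A doubly stochastic \emph{contact matrix} $Q$ on $\Lambda$ defines its quantile
\[
\nu_x=\sum_y Q_{xy}\,I\{X_y<X_x\}.
\]
The particle jumps forward by $1$ at rate
\begin{equation}\label{eq-rate}
\eta(\nu_x)\; I\{X_y\ge X_x \text{ for all lattice neighbors $y$ of $x$}\}.
\end{equation}
Our standing assumption is that
\begin{equation}\label{eq-eta}
\eta \text{ is Lipschitz and strictly decreasing on $[0,1]$},\qquad \eta(0)=1,\qquad a\doteq\eta(1)>0 .
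\end{equation}
Let $\lambda$ be the $\ell^2$ operator norm of $Q$ on vectors with zero sum. The mean-field case is $Q_{xy}\equiv1/n$, where $\lambda=0$. If $Q$ is the simple random walk on a random $D$-regular graph, then $\lambda\le3/\sqrt D$ with probability tending to $1$ \cite{Fr}.

The main example is \emph{polling}. A particle attempts to jump at rate $1$. If its neighbors permit the jump, then with probability $p\in(0,1)$ it also samples $K$ independent contacts from $Q_{x\cdot}$, and it gives up the attempt if one of them is behind. This corresponds to
\begin{equation}\label{eq-poll}
\eta(\nu)=1-p+p(1-\nu)^K .
\end{equation}

\subsection{Motivation for the particle system.}

Think of $X_x$ as the local simulation time of a processor that simulates one region of a spatially extended system. Its next step needs the current data of the adjacent regions. The indicator in \eqref{eq-rate} enforces this, as in Lubachevsky's conservative algorithm \cite{Lu}. That constraint is dictated by the simulated system, whereas $\eta$ and $Q$ are chosen by the designer.

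The scheme scales well if two properties hold uniformly in $n$. The local times must advance at a positive speed, which is easy to ensure. They must also stay close to each other, because otherwise the memory needed to assemble a global snapshot grows with $n$. The second property is the difficult one.

\subsection{Prior results on the two interactions.}

\begin{itemize}
\item \emph{Mean-field interaction alone.} The model of \cite{GSS,GMP} drops the lattice and keeps the polling. Stolyar proved that it has a traveling wave \cite{St1}, and that its stationary distributions concentrate on the wave \cite{St2}. Experiments in \cite{GSS} suggested that traveling waves persist under fixed interactions, a case beyond the reach of the analysis there.
\item \emph{Local constraint alone.} For $\eta\equiv1$, \eqref{eq-rate} is the growth model of Kim and Kosterlitz \cite{KK}. For $d=1$ its fluctuations are known to diverge \cite{Su}. Simulations place conservative algorithms on a ring in the Kardar--Parisi--Zhang (KPZ) class, with a steady-state spread of order $\sqrt n$ \cite{KTNR}.
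\item \emph{Both.} Korniss, Novotny, Guclu, Toroczkai and Rikvold \cite{Sci} proposed to repair the ring by an occasional check of a random distant processor. From simulations and a coarse-grained equation they concluded that any $p>0$ makes the spread bounded. The extreme deviations were predicted to grow like $\log n$ \cite{GK}. We know of no proof of this effect for any version of the algorithm.
\end{itemize}

\subsection{Main results of this paper.}

Let $v$ be the large-scale speed of the system, and $v_0$ the speed when $\eta\equiv1$.
\begin{itemize}
\item We show (Theorem~\ref{thm-speed}) that $v\ge v_0\int_0^1\eta$, so weak polling costs little. On a ring it always costs something: $v<v_0$ for every $p>0$.
\item If $v<v_0$, the steady-state deviations from the mean have exponential moments bounded uniformly in $n$ (Theorem~\ref{thm-width}). Only $\lambda\le\lambda_0$ is required, so fixed contact graphs of bounded degree are covered.
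\item If $v<v_0$, there is a unique traveling wave, it is attracting, and the stationary distributions concentrate on it (Theorem~\ref{thm-wave}).
\end{itemize}
Thus the conclusions of \cite{St1,St2} hold for a system that respects the causality constraints of the simulation, and the effect predicted in \cite{Sci} takes place. The simulations in \cite{Sci} use exponential increments, parallel updates and a single fixed contact per site. That exact variant is not covered here; see Section~\ref{sec-disc}.

\subsection{Overview of the technical approach and key challenges.}

The analysis in \cite{GSS,St1,St2} rests on a closed equation for the distribution of locations, and on a conservation law that gives the speed in advance. The lattice constraint destroys both. We work instead with the times at which the particles reach each level. These obey a monotone recursion, which is a last passage percolation whose weights are stretched according to the current quantile.

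A group of particles far behind the rest is not affected by polling, so it moves at speed $v_0$. It gains on the others at a linear rate only if $v<v_0$. This strict inequality is the central difficulty. The paths that determine the speed might run through a vanishing fraction of extreme laggards, and never feel the polling. KPZ scaling would exclude this, but it is not known for this model.

We argue by contradiction. If $v=v_0$, the position of a geodesic is hard to predict from its future. This forces the passage time fluctuations to be polynomially smaller than diffusive, so confining a path to a strip of width $w$ is cheap. On the other hand, the past and the future are independent. Hence one of them leaves about $\sqrt w$ candidates for the position of the best path in the strip, and by time reversal we may take it to be the past. The path is then polled against a fraction of about $w^{-1/2}$ of slower particles. The resulting delay exceeds the cost of confinement.

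Given $v<v_0$, Theorem~\ref{thm-width} follows from a Lyapunov function, and Theorem~\ref{thm-wave} from a squeezing argument for random fields.

\subsection{Outline of the rest of the paper.}

Notation is in Section~\ref{sec-not}, and the formal results are in Section~\ref{sec-main}. Section~\ref{sec-paths} collects basic facts about paths. Sections~\ref{sec-speed}, \ref{sec-width} and \ref{sec-wave} prove the three theorems in turn. Section~\ref{sec-disc} discusses what remains open.

\section{Basic notation}\label{sec-not}

For sites, $|x-y|$ is the lattice distance. For a vector $g$ on $\Lambda$, $\av g=n^{-1}\sum_xg_x$. The $L^q$ norm of a random variable is $\|\cdot\|_q$, and $I\{\cdot\}$ is an indicator. A random field on $\Z^d$ is \emph{homogeneous} if its law is translation invariant. Positive constants $c,C$ may change from line to line. They depend only on $d$ and $\eta$, and on any parameters declared fixed.

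\section{Mean-field model of a large-scale system}\label{sec-main}

\subsection{Passage times and the mean-field model}

Let $T^n_x(k)$ be the time at which particle $x$ reaches level $k$. Its next jump is enabled at time $M^n_x(k)=\max_{|y-x|\le1}T^n_y(k)$. From then until the jump, its quantile is
\[
\nu_{x,k}(t)=\sum_yQ_{xy}I\{T^n_y(k)>t\}.
\]
Let the \emph{weights} $\xi_x(k)$ be i.i.d.\ exponential with mean $1$. We construct the system by letting each jump occur when its integrated rate reaches its weight:
\begin{equation}\label{eq-rec}
\int_{M^n_x(k)}^{T^n_x(k+1)}\eta(\nu_{x,k}(t))\,dt=\xi_x(k+1),\qquad T^n(0)\equiv0.
\end{equation}
This makes $T^n(k)$ a Markov chain in $k$. In the large-scale limit the quantile becomes a probability.

\begin{defn}
A \emph{mean-field model} is a sequence of random fields $T(k)=(T_x(k),\,x\in\Z^d)$, $k\ge0$, with the following properties. The field $T(0)$ is homogeneous and independent of the weights, and $\E e^{\theta|T_0(0)|}<\infty$ for some $\theta>0$. Further,
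\[
T_x(k+1)=\psi_k\big(M_x(k),\xi_x(k+1)\big),\qquad M_x(k)=\max_{|y-x|\le1}T_y(k),
\]
where the deterministic map $\psi_k$ is given by
\[
\int_h^{\psi_k(h,\xi)}r_k(t)\,dt=\xi,\qquad r_k(t)=\eta(\bar F_k(t)),\qquad \bar F_k(t)=\pr\{T_0(k)>t\}.
\]
The model is \emph{flat} if $T(0)\equiv0$.
\end{defn}

The fraction of particles located at or below $k$ at time $t$ is $f(k,t)\doteq\bar F_{k+1}(t)$.

\begin{defn}
A mean-field model is a \emph{traveling wave} with speed $1/u$ if, for every $k$, the field $T(k)$ has the law of $T(0)+ku$. In that case $f(k,t)=\phi(k-t/u)$, where $\phi(z)=\bar F_0(-u(z+1))$ is the \emph{shape} of the wave.
\end{defn}

For $\nu\in[0,1]$, let $A_\nu(L)$ be the value of $\E T_0(L)$ in the flat model with $\eta(\cdot)$ replaced by $\eta(\nu\,\cdot)$. Thus $A\doteq A_1$ refers to our system, and $A_0$ to the system with $\eta\equiv1$.

\subsection{Main results.}

\begin{thm}\label{thm-speed}
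The limits $u=\lim A(L)/L$ and $u_0=\lim A_0(L)/L$ exist. The speeds $v=1/u$ and $v_0=1/u_0$ satisfy
\[
0<v_0\int_0^1\eta(\nu)\,d\nu\le v\le v_0 .
\]
Moreover, $v<v_0$ in each of the following cases.

(i) $d=1$, and $\eta(\nu)\le1-c\nu$ on $[0,1]$ for some $c>0$.

(ii) $d$ is arbitrary, and $\eta(\nu_*)\le1-p$ for some $p\in(0,1)$. Here $\nu_*>0$ depends only on $p$ and $d$.
\end{thm}

Neighboring particles are never more than $1$ apart. Modulo a common shift, $X(t)$ is therefore a finite Markov chain. It is irreducible, since any state can be leveled, and then any state can be built level by level. Let $X(\infty)$ have its stationary law, and put $f^n(k)=\av{I\{X(\infty)\le k\}}$. Let $v_n=\lim_tX_x(t)/t\in(0,1]$ be the steady-state speed.

\begin{thm}\label{thm-width}
Assume $v<v_0$. There are $\lambda_0,c,C>0$ such that, for every $n\ge2$ and every contact matrix with $\lambda\le\lambda_0$,
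\[
\E\,\frac1n\sum_x e^{c\,|X_x(\infty)-\av{X(\infty)}|}\le C,
\qquad
\E\Big[\max_xX_x(\infty)-\min_xX_x(\infty)\Big]\le C\log n .
\]
\end{thm}

\begin{thm}\label{thm-wave}
Assume $v<v_0$.

(i) A traveling wave exists, and its law is unique up to adding a constant. Its speed is $v$. Its shape $\phi$ is a Lipschitz distribution function with exponentially decaying tails. For every mean-field model there is $b\in\R$ such that
\[
\sup_{k\ge0}|f(k,t)-\phi(k-vt-b)|\to0,\qquad t\to\infty .
\]

(ii) If $n\to\infty$ and $\lambda\to0$, in particular in the mean-field case, then $v_n\to v$ and
\[
\inf_{b\in\R}\ \sup_{k\in\Z}|f^n(k)-\phi(k-b)|\to0\quad\text{in probability}.
\]
\end{thm}

\begin{cor}
Consider the polling rule \eqref{eq-poll} with any $p\in(0,1)$. The conclusions of Theorems~\ref{thm-width} and \ref{thm-wave} hold for all $K\ge1$ if $d=1$, and for all $K\ge K_0(p,d)$ if $d\ge2$.
\end{cor}

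Indeed, $\eta(\nu)\le1-p\nu$, and Theorem~\ref{thm-speed}(ii) applies with $p/2$ in place of $p$ when $K$ is large.

\subsection{Previous work}

Other mean-field jump systems with traveling waves have been studied. These include interaction through the center of mass \cite{BRT,BBI}, synchronization \cite{BS,JS}, and several particle types \cite{BN}. In all of them the limit is described by a closed equation for one-particle laws. Purely local two-choice rules without hard constraints give a logarithmic spread on expanders \cite{PTW}, and a spread of order at least $\sqrt n$ on a ring \cite{Ok}.

Several of our tools are borrowed. Representing growth by passage times is classical. Deducing a convergence rate for mean passage times from concentration follows Alexander \cite{Al}. The link between variance and the localization of optimal paths is a theme of \cite{Ch}. Exponential potentials are used as in \cite{PTW}. Section~\ref{sec-wave} adapts to random fields the squeezing method for deterministic fronts, due to Fife and McLeod \cite{FM} and Chen \cite{Chen}. Apart from textbook facts, the only result quoted without proof is the concentration inequality \eqref{eq-BL}.

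\section{Paths and passage times}\label{sec-paths}

Everything in this section applies also to $\eta(\nu\,\cdot)$, with constants uniform in $\nu\in[0,1]$.

\subsection{One step of the recursion}

The rate $r_k(t)\in[a,1]$ is non-decreasing in $t$ and non-increasing in $k$. Hence $\psi_k(h,\xi)$ lies in $[h+\xi,\,h+\xi/a]$, is strictly increasing and $1$-Lipschitz in $h$, and is $a^{-1}$-Lipschitz in $\xi$.

Let $\psi=\psi(h,\xi)$ and $\psi'=\psi'(h,\xi)$ be built from rates $r$ and $r'$. Then $\int_\psi^{\psi'}r'=\int_h^\psi(r-r')$, so
\begin{equation}\label{eq-two}
\psi'-\psi\le a^{-1}\int_h^{\psi}(r-r')^+,\qquad\text{and}\qquad
\psi'-\psi\ge\int_h^{\psi}(r-r')\ \text{ if } r'\le r .
\end{equation}
Two mean-field models are \emph{coupled} if they use the same weights, and the pair of initial fields is homogeneous and independent of the weights. The recursion commutes with adding constants, and it preserves the order of coupled models. Since $\int|\bar F_k-\bar F'_k|\le\E|T_0(k)-T'_0(k)|$, \eqref{eq-two} gives
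\begin{equation}\label{eq-cont}
\|T_0(k+1)-T_0'(k+1)\|_q\le C\|T_0(k)-T'_0(k)\|_q,\qquad q=1,2 .
\end{equation}

Let $k\ge1$. Given level $k-1$, the variable $T_0(k)$ has hazard rate at most $1$. So $\bar F_k$ is $1$-Lipschitz, and
\begin{equation}\label{eq-hazard}
\bar F_k(t+1)\ge e^{-1}\bar F_k(t),\qquad U_x(k)\doteq\bar F_k(T_x(k))\ \text{ is uniform on }[0,1].
\end{equation}

\subsection{Critical paths and geodesics}

A \emph{path} from level $k$ to $(x,l)$ is a sequence $\gamma_k,\dots,\gamma_l=x$ with $|\gamma_{j+1}-\gamma_j|\le1$. Its weight is $W(\gamma)=\sum_{j=k+1}^l\xi_{\gamma_j}(j)$. The \emph{cone} of $(x,l)$ consists of the pairs $(y,j)$ with $|y-x|\le l-j$.

Let $\psi_\gamma$ be the composition of the maps $\psi_j(\cdot,\xi_{\gamma_{j+1}}(j+1))$ along $\gamma$. Then
\[
T_x(l)=\max_\gamma\psi_\gamma(T_{\gamma_k}(k)).
\]
The \emph{critical path} to $(x,l)$ is obtained by stepping down, at each level, to a site that attains the maximum in $M$. Ties are broken by a fixed rule. The values $h_j=T_{\gamma_j}(j)$ along this path satisfy $h_{j+1}=\psi_j(h_j,\xi_{\gamma_{j+1}}(j+1))$.

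\begin{lem}\label{lem-high}
Consider the critical path to $(0,l)$. For $k\le l$ and $t\in\R$ there is a site $y=y(k,t)$, with $|y|\le l-k$ and determined by the weights above level $k$, such that $T_y(k)>t$ implies $h_k>t$. In particular, $\pr\{h_k>t\}\ge\bar F_k(t)$.
\end{lem}

\begin{proof}
Let $y$ be the first site of a path from level $k$ to $(0,l)$ that maximizes $\psi_\gamma(t)$. If $T_y(k)>t$, then $T_0(l)>\max_\gamma\psi_\gamma(t)$, which is impossible when $h_k\le t$. Finally, $y$ is independent of the homogeneous field $T(k)$.
\end{proof}

Let $G_x(k,l)$ be the largest weight of a path from level $k$ to $(x,l)$. The maximizer is the \emph{geodesic}. It is a.s.\ unique under the convention $\gamma_k=\gamma_{k+1}$. Put $G(L)=G_0(0,L)$, so that $A_0(L)=\E G(L)$.

The \emph{greedy path} with block length $\ell$ descends from a given point along the geodesic for $\ell$ levels, and then repeats this from the point reached. Its blocks have i.i.d.\ weights with mean $A_0(\ell)$, and i.i.d.\ symmetric displacements. The same concatenation shows that $A_0$ is superadditive. Hence $u_0=\lim A_0(L)/L=\sup A_0(L)/L$ exists.

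\subsection{Concentration}

Let $F$ be a Lipschitz function of finitely many weights. Suppose that $\sum_i(\partial_iF)^2\le\alpha^2$ and $\max_i|\partial_iF|\le\beta$ almost everywhere. The Poincar\'e and modified logarithmic Sobolev inequalities for the exponential law \cite{BL} give
\begin{equation}\label{eq-BL}
\Var F\le4\,\E\sum_i(\partial_iF)^2,\qquad \E e^{s(F-\E F)}\le e^{4\alpha^2s^2}\quad\text{for }|s|\le\frac1{2\beta}.
\end{equation}
This applies to $G(L)$, and to the largest weight between two given points $L$ levels apart, with $\alpha^2=L$ and $\beta=1$. The maps $\psi_k$ are deterministic, so it also applies to $T_x(L)$ in a flat model, with $\alpha^2=L/a^2$ and $\beta=1/a$. Taking $s=a/(2\sqrt L)$, we get for the flat model and any finite set $S$
\begin{equation}\label{eq-max}
\E\max_{x\in S}T_x(L)\le A(L)+C\sqrt L\log(2|S|).
\end{equation}

\begin{lem}\label{lem-rate}
If $s>0$ and $\E e^{s(G(L)-A_0(L))}\le C_0$, then
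\[
u_0L-A_0(L)\le s^{-1}\log\big(C_0(2L+1)^d\big).
\]
In particular, $u_0<\infty$ and $u_0L-A_0(L)\le4sL+s^{-1}d\log(2L+1)$ for $0<s\le1/2$.
\end{lem}

\begin{proof}
Sum over the positions $x_j$ of the geodesic at the levels $jL$, with $x_J=0$:
\[
e^{sG(JL)}\le\sum_{x_1,\dots,x_{J-1}}\ \prod_{j=1}^Je^{sG_{x_j}((j-1)L,\,jL)}.
\]
There are at most $(2L+1)^{dJ}$ terms, and the factors are independent. Take expectations, apply Jensen's inequality, and let $J\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm-speed}: The speed}\label{sec-speed}

\subsection{Comparison with flat models}

For a mean-field model and $\theta>0$, define
\[
m(k)=\E T_0(k),\qquad m^\pm(k)=\pm\theta^{-1}\log\E e^{\pm\theta T_0(k)} .
\]
All three are non-decreasing in $k$, and $m^-\le m\le m^+$. For a given $L$, put
\[
\nu^+=\pr\Big\{\max_{|y|\le L}T_y(0)>m^+(0)-L^2\Big\},\qquad \nu^-=\pr\{T_0(0)>m^-(0)+L^2\}.
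\]

\begin{lem}\label{lem-comp}
There are $L_0$ and $C$ with the following property. Let $0<\theta\le a/4$ and $L\ge L_0$, and put $\mathcal E=C(\theta L+\theta^{-1}\log L)$. If $m^\pm(0)$ are finite, then
\begin{align}
m^+(L)-m^+(0)&\le A_\nu(L)+\mathcal E\quad\text{for all }\nu\in[\nu^+,1],\label{eq-up}\\
m^-(L)-m^-(0)&\ge\max\{A(L),\ u_0L/\eta(\nu^-)\}-\mathcal E.\label{eq-low}
\end{align}
\end{lem}

\begin{proof}
Let $b=m^+(0)+(d+3)\theta^{-1}\log L$, so that $\E e^{\theta(T_0(0)-b)}=L^{-d-3}$. Let $T'$ be the flat model for $\eta(\nu\,\cdot)$, built on the same weights. Put
\[
Z_x(k)=(T_x(k)-b-k/L-T'_x(k))^+ .
\]
We claim that, for a suitable $C_1$ and all $k\le L$,
\begin{equation}\label{eq-Z}
Z_x(k)\le\max_{|y-x|\le k}Z_y(0)+Y_x(k),\qquad Y_x(k)\doteq\sum\big(C_1L^{-2}\xi_y(j)-1/L\big)^+ ,
\end{equation}
where the sum is over the cone of $(x,k)$, with $j\ge1$.

The claim is trivial for $k=0$. Suppose it holds for $k$. Then, for large $L$,
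\[
\pr\{Z_0(k)>0\}\le(2L+1)^dL^{-d-3}+CL^{d+1}e^{-L/C_1}\le L^{-2}.
\]
The event defining $\nu^+$ is independent of $T'$. Outside it, $T_0(k)\le b-L^2+G(L)/a$, and this exceeds $b$ with probability at most $L^{-2}$. Hence, for $t\ge b$,
\[
\bar F_k(t)\le\nu\bar F'_k(t-b-k/L)+2L^{-2},\qquad\text{so}\qquad r_k(t)\ge r_k'(t-b-k/L)-CL^{-2}.
\]
Apply \eqref{eq-two} at $h=b+k/L+M'_x(k)\ge b$, and use that $\psi_k$ is increasing and $1$-Lipschitz in $h$. This gives
\[
Z_x(k+1)\le\Big(\max_{|y-x|\le1}Z_y(k)+C_1L^{-2}\xi_x(k+1)-1/L\Big)^+ ,
\]
which completes the induction.

The maximum in \eqref{eq-Z} is independent of the weights. For large $L$ we have $\E\exp(\theta\max_{|y|\le L}Z_y(0))\le2$ and $\E e^{2\theta Y_0(L)}\le2$. By the Cauchy--Schwarz inequality and \eqref{eq-BL},
\[
\E e^{\theta T_0(L)}\le4\exp\big(\theta(b+1+A_\nu(L))+C\theta^2L\big).
\]
This is \eqref{eq-up}.

For the term $A(L)$ in \eqref{eq-low}, take $\nu=1$ and
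\[
b=m^-(0)-(d+3)\theta^{-1}\log L,\qquad Z_x(k)=(b-k/L+T'_x(k)-T_x(k))^+ .
\]
Now $\pr\{Z_0(k)>0\}\le L^{-2}$ gives $r_k(t)\le r'_k(t-b+k/L)+CL^{-2}$ for all $t$. The same induction proves \eqref{eq-Z}, and the same estimate applies to $\E e^{-\theta T_0(L)}$.

Finally, $r_k(t)\le\eta(\nu^-)$ for $t\le m^-(0)+L^2$. Following the geodesic $\gamma$ of $G(L)$, we get
\[
T_0(L)\ge\min\{T_{\gamma_0}(0)+G(L)/\eta(\nu^-),\ m^-(0)+L^2\}.
\]
The geodesic is independent of $T(0)$. Therefore
\[
\E e^{-\theta T_0(L)}\le e^{-\theta m^-(0)}\big(\E e^{-\theta G(L)/\eta(\nu^-)}+e^{-\theta L^2}\big).
\]
Use \eqref{eq-BL}, and Lemma~\ref{lem-rate} with $s=\theta$, to finish the proof.
\end{proof}

Apply the lemma with $\theta=L^{-1/2}$ and $\nu=1$ to $J$ successive blocks of the flat model. This gives $|A(JL)-JA(L)|\le CJ\sqrt L\log L$. Since $A$ is monotone, the limit $u$ exists, and
\begin{equation}\label{eq-A}
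|A(L)-uL|\le C\sqrt L\log(2L),\qquad L\ge1.
\end{equation}
Also $u\ge u_0\ge1$, because $T_0(L)\ge G(L)$. The lower bound on $v$ is the case $\nu=1$ of the next lemma.

\begin{lem}\label{lem-avg}
Let $\bar\eta(\nu)=\int_0^1\eta(\nu s)\,ds$. Then $\bar\eta(\nu)A_\nu(L)\le u_0L+C\sqrt L$ for all $\nu\in[0,1]$.
\end{lem}

\begin{proof}
Take the flat model for $\eta(\nu\,\cdot)$, and the critical path $\gamma$ to $(0,L)$. For $t\ge0$ let $k(t)=\max\{k\le L:h_k\le t\}$. Then
\[
\int_0^{h_L}r_{k(t)}(t)\,dt=W(\gamma)\le G(L).
\]
By Lemma~\ref{lem-high}, $\pr\{k(t)\ge k\}\le1-\bar F_k(t)$. Since $r_k(t)$ is non-increasing in $k$,
\[
\E\,r_{k(t)}(t)\ge\sum_{k\ge0}\big(\bar F_{k+1}(t)-\bar F_k(t)\big)\,\eta(\nu\bar F_k(t))\ge\bar\eta(\nu).
\]
Integrating over $0\le t\le A_\nu(L)$ gives $\bar\eta(\nu)A_\nu(L)\le\E G(L)+\E(A_\nu(L)-h_L)^+$. The last term is at most $C\sqrt L$ by \eqref{eq-BL}.
\end{proof}

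\subsection{Test paths, and the proof of Theorem~\ref{thm-speed}(ii)}

In the rest of this section $T$ is the flat model. Consider a random path that is a function of the weights and of independent auxiliary variables. We call it a \emph{test path} if it does not change when one of its own weights is increased. An example is the heaviest path in a finite family, possibly with a reward for its endpoint.

\begin{lem}\label{lem-gain}
Every test path $\gamma$ from level $0$ to level $L$ satisfies
\[
\E T_{\gamma_L}(L)\ge\E W(\gamma)+e^{-1}\sum_{k=1}^{L-1}\E\big[1-\eta(U_{\gamma_k}(k)/e)\big].
\]
\end{lem}

\begin{proof}
Write $h=T_{\gamma_k}(k)$ and $\xi=\xi_{\gamma_{k+1}}(k+1)$. Then
\[
T_{\gamma_{k+1}}(k+1)-h-\xi\ge\int_h^{\psi_k(h,\xi)}(1-r_k).
\]
The right side is non-negative. For $k\ge1$ it is at least $I\{\xi\ge1\}[1-\eta(U_{\gamma_k}(k)/e)]$, by \eqref{eq-hazard}.

Fix sites $x,y$ and condition on everything except $\xi_y(k+1)$. This fixes $U_x(k)$. The event $\{\gamma_k=x,\gamma_{k+1}=y\}$ is increasing in $\xi_y(k+1)$, so on it $\xi\ge1$ has conditional probability at least $e^{-1}$. Sum over $x$, $y$ and $k$.
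\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-speed}(ii)]
By \eqref{eq-BL}, there is a site $y$ such that the heaviest path from $(y,0)$ to $(0,\ell)$ has mean weight at least $A_0(\ell)-C\sqrt\ell\log(2\ell)$, with $C=C(d)$. By symmetry, the same holds from $(0,0)$ to $(y,\ell)$.

Let $L$ be a multiple of $2\ell$, and let $\gamma$ be the heaviest path that is at site $0$ on all levels divisible by $2\ell$. For a large $\ell=\ell(p,d)$ we get $\E W(\gamma)\ge(u_0-p/(4e))L$.

Put $\nu_*=1/(2e(2\ell+1)^d)$. Since $|\gamma_k|\le\ell$, \eqref{eq-hazard} gives $\pr\{U_{\gamma_k}(k)\le e\nu_*\}\le1/2$. So Lemma~\ref{lem-gain} yields $A(L)\ge(u_0+p/(4e))L-1$, and $u>u_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-speed}(i): Any polling slows the ring}

Let $d=1$ and $\eta(\nu)\le1-c\nu$. Suppose, for a contradiction, that $u=u_0$. Consider a test path $\gamma$ from level $0$ to level $l$, whose endpoint lies in a deterministic set of at most $R$ sites, where $R\ge l$. Lemma~\ref{lem-gain}, \eqref{eq-max} and \eqref{eq-A} give
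\begin{equation}\label{eq-star}
c\sum_{k=1}^{l-1}\E U_{\gamma_k}(k)\le u_0l-\E W(\gamma)+C\sqrt l\log(2R).
\end{equation}
Let $\mathcal F_k$ and $\cG_k$ be generated by the weights on the levels $\le k$ and $\ge k$, respectively. Throughout, $L$ is large.

\medskip\noindent\emph{Step 1: a variance bound, uniform in the endpoint reward.}
Let $1\le l\le L$. Let $g$ be a real function on a non-empty subset of $[-L,L]\cap\Z$, and put $F=\max_x(g(x)+G_x(0,l))$. We claim that
\begin{equation}\label{eq-var}
\Var F\le L^{4/5}.
\end{equation}
The maximizing path $\gamma$ is a test path. Since $\E F\ge\max g+A_0(l)$, we have $\E W(\gamma)\ge A_0(l)$. By Lemma~\ref{lem-rate}, the right side of \eqref{eq-star} is at most $C\sqrt L\log L$.

Let $x_k$ be a $\cG_k$-measurable maximizer of $x\mapsto\pr\{\gamma_k=x\mid\cG_k\}$, and put $\pi_k=\pr\{\gamma_k=x_k\}$. Reveal the levels from the top down. The derivative of $\E[F\mid\cG_k]$ in $\xi_x(k)$ is $\pr\{\gamma_k=x\mid\cG_k\}$. The Poincar\'e inequality in \eqref{eq-BL} therefore gives
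\[
\Var F\le4\sum_{k=1}^l\E\sum_x\pr\{\gamma_k=x\mid\cG_k\}^2\le4\sum_{k=1}^l\pi_k .
\]
For $k\ge2$ the site $x_k$ is independent of $T(k-1)$. So each of the three variables $U_{x_k+i}(k-1)$, $|i|\le1$, is uniform. It follows that
\[
\pr\{U_{\gamma_{k-1}}(k-1)>s\}\ge\pi_k-3s,\qquad\text{and hence}\qquad\E U_{\gamma_{k-1}}(k-1)\ge\pi_k^2/6 .
\]
Now \eqref{eq-star} gives $\sum_k\pi_k^2\le C\sqrt L\log L$. By the Cauchy--Schwarz inequality, $\Var F\le CL^{3/4}\sqrt{\log L}$, which proves \eqref{eq-var}.

\medskip\noindent\emph{Step 2: the mean passage time converges fast.}
For $1\le l\le L$ put
\[
\Delta_l=\E[G(L)\mid\cG_l]-\E[G(L)\mid\cG_{l+1}],\qquad\sigma_l^2=\E[\Delta_l^2\mid\cG_{l+1}],\qquad\Sigma=\sum_l\sigma_l^2 .
\]
Given $\cG_{l+1}$, the variable $G(L)$ has the form treated in Step~1, with $g(x)$ the largest weight from $(x,l)$ to $(0,L)$. Hence $\E[\sum_{j\le l}\sigma_j^2\mid\cG_{l+1}]\le L^{4/5}$.

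Now use Khasminskii's argument. Bound $\Sigma^q$ by $q!\sum_{l_1\ge\dots\ge l_q}\sigma_{l_1}^2\cdots\sigma_{l_q}^2$, and condition successively, starting from the innermost sum. This gives $\E\Sigma^q\le q!\,L^{4q/5}$. With $s=L^{-2/5}$ we obtain $\E e^{s^2\Sigma/2}\le2$.

As a function of the weights on level $l$, $\Delta_l$ has a gradient that is a probability vector. By \eqref{eq-BL}, $\E[e^{|\Delta_l|/2}\mid\cG_{l+1}]\le2e$. Taylor expansion then gives
\[
\E[e^{s\Delta_l}\mid\cG_{l+1}]\le\exp(s^2\sigma_l^2/2+Cs^3).
\]
Since $Ls^3\le1$, it follows that $\E\exp(s\sum_l\Delta_l-s^2\Sigma/2)\le C$. By the Cauchy--Schwarz inequality, $\E e^{(s/2)(G(L)-A_0(L))}\le C$. Lemma~\ref{lem-rate} now yields
\begin{equation}\label{eq-fast}
u_0L-A_0(L)\le CL^{2/5}\log L .
\end{equation}

\medskip\noindent\emph{Step 3: a path cannot be predictable from both sides.}
Put $J=\lfloor L^{1/5}\rfloor$, $S=JL$ and $w=\lceil L\sqrt J\log L\rceil$. Let $z$ be uniform on $\{1,\dots,w\}$ and independent of the weights. Let $\gamma$ be the heaviest path on levels $1,\dots,S$ that stays in $[z-w,z+w]$, with $\gamma_0=\gamma_1$.

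Consider the greedy path from $(z,S)$ with block length $L$. By Hoeffding's inequality, it leaves the strip with probability at most $e^{-c\log^2L}$. Hence $\E W(\gamma)\ge JA_0(L)-1$. Combining \eqref{eq-star} and \eqref{eq-fast},
\begin{equation}\label{eq-small}
\sum_{k=1}^{S-1}\E U_{\gamma_k}(k)\le CL^{3/5}\log L .
\end{equation}

Define
\[
q_k(x)=\pr\{\gamma_k=x\mid\mathcal F_k\},\qquad q'_k(x)=\pr\{\gamma_k=x\mid\cG_k\},\qquad \tau=\sqrt{6/w}.
\]
Neither conditioning includes $z$. Since $\gamma_k-z$ is independent of $z$, we have $\E q_k(x)\le1/w$. Also, $q_k$ and $q'_{k+1}$ are independent. By Markov's inequality,
\begin{align*}
\pr\{q_k(\gamma_k)>\tau,\ q'_{k+1}(\gamma_{k+1})>\tau\}
&\le\sum_{|x-y|\le1}\pr\{q_k(x)>\tau\}\,\pr\{q'_{k+1}(y)>\tau\}\\
&\le\frac3{w\tau}\cdot\frac1\tau=\frac12 .
\end{align*}
Put $\rho_k=\pr\{q_k(\gamma_k)\le\tau\}$. Reversing the order of the levels shows that $q'_{k+1}(\gamma_{k+1})$ has the law of $q_{S-k}(\gamma_{S-k})$. Thus $\rho_k+\rho_{S-k}\ge1/2$, and so $\sum_{k=1}^{S-1}\rho_k^2\ge(S-1)/16$.

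The variables $U_x(k)$ are uniform and $\mathcal F_k$-measurable, and $\gamma_k$ has at most $3w$ possible values. Hence
\[
\pr\{U_{\gamma_k}(k)\le s,\ q_k(\gamma_k)\le\tau\}=\sum_x\E\big[q_k(x)\,I\{q_k(x)\le\tau,\ U_x(k)\le s\}\big]\le3w\tau s .
\]
This gives $\E U_{\gamma_k}(k)\ge\rho_k^2/(6w\tau)$. Summing over $k$,
\[
\sum_{k=1}^{S-1}\E U_{\gamma_k}(k)\ge\frac{cS}{\sqrt w}\ge\frac{cL^{13/20}}{\sqrt{\log L}} .
\]
For large $L$ this contradicts \eqref{eq-small}. The proof of Theorem~\ref{thm-speed} is complete. \qed

\section{Proof of Theorem~\ref{thm-width}: Bounded spread}\label{sec-width}

From now on we assume $v<v_0$. Together with Lemma~\ref{lem-avg}, this gives $u_0<u<u_0/a$.

\subsection{A Lyapunov function for mean-field models}

\begin{lem}\label{lem-drift}
There are $\epsilon,\theta_0>0$ and $c_0\in(0,u_0/a)$ with the following property. Let $\theta\le\theta_0$, and let $L$ be large enough, depending on $\theta$. Then every mean-field model with finite $m^\pm(0)$ satisfies at least one of the following.

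(I) For some $s\in[0,u_0L/a]$, we have $m^+(L)-m^+(0)\le s-c_0L$ and $m^-(L)-m^-(0)\ge s$.

(II) $\E\max_{|y|\le L}T_y(0)-m(0)\ge\epsilon\,(m^+(0)-m^-(0)-2L^2)$.
\end{lem}

\begin{proof}
The function $\max\{u,u_0/\eta(\nu)\}-u_0/\bar\eta(\nu)$ is continuous on $[0,1]$. It is positive at $0$ because $u>u_0$, and elsewhere because $\eta$ is strictly decreasing. So we can choose $\epsilon$ and $c_0$ such that, for all $\nu$,
\[
\max\{u,\,u_0/\eta(\nu)\}\ge u_0/\bar\eta(\min\{\nu+\epsilon,1\})+3c_0 .
\]
For small $\theta$ and large $L$, the error terms in Lemma~\ref{lem-comp}, Lemma~\ref{lem-avg} and \eqref{eq-A} add up to at most $c_0L$.

If $\nu^+\le\nu^-+\epsilon$, these three results give (I) with $s=L\max\{u,u_0/\eta(\nu^-)\}-c_0L$. Otherwise, with probability more than $\epsilon$, we have both $\max_{|y|\le L}T_y(0)>m^+(0)-L^2$ and $T_0(0)\le m^-(0)+L^2$. This gives (II).
\end{proof}

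Take $\theta_0\le a/4$. Put $\kappa=c_0a/(2u_0)\le1$ and
\[
V=m^+-m^-+\kappa\,(m^+-m)\le2(m^+-m^-).
\]
Fix $\theta$ and $L$ as in the lemma. In one level, $\E e^{\theta T_0}$ is multiplied by at most $(2d+1)\E e^{\theta\xi/a}$, so $V$ increases by at most a constant.

In case (I), $V(L)-V(0)\le\kappa s-c_0L\le-c_0L/2$. In case (II) we use $T_0(L)\ge\max_{|y|\le L}T_y(0)$, and get $V(L)-V(0)\le C-\kappa\epsilon V(0)/2$. Therefore $\sup_kV(k)\le V(0)+C$.

Call a model \emph{$B$-tight} if $\E e^{|T_0(k)-m(k)|/B}\le B$ for all $k$. Since $\E e^{\theta|T_0-m|}\le2e^{\theta V}$, we have proved the following.

\begin{cor}\label{cor-tight}
If $\E e^{|T_0(0)-m(0)|/B_0}\le B_0$, then the model is $B$-tight for some $B=B(B_0)$.
\end{cor}

\subsection{The finite system over a fixed number of levels}

For the finite system, define $m_n$, $m_n^\pm$ and $V_n$ with $\av\cdot$ in place of $\E$. Put $\bar F^n_k(t)=\av{I\{T^n(k)>t\}}$.

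\begin{lem}\label{lem-finite}
Fix $\theta\in(0,a/4]$ and $L$. Start the recursion \eqref{eq-rec} from an arbitrary vector $T^n(0)$. Let $T$ be the mean-field model whose initial field is the periodic extension of this vector, translated uniformly at random. As $\lambda+1/n\to0$, uniformly in the initial vector and in $k\le L$,
\begin{gather*}
\E\sup_t|\bar F^n_k(t)-\bar F_k(t)|\to0,\qquad \E|m_n(k)-m(k)|\to0,\\
\E\av{e^{\pm\theta T^n(k)}}\le\E e^{\pm\theta T_0(k)}+o(1)\av{e^{\pm\theta T^n(0)}} .
\end{gather*}
\end{lem}

\begin{proof}
Let $\hat T$ be the process on $\Lambda$ that has the same initial vector and weights as $T^n$, but is updated with the deterministic maps $\psi_k$. Let $\hat F_k$ be its empirical tail function.

For $N>2L$, the value of $\hat T(k)$ at a uniform site has the law of $T_0(k)$. Values at sites more than $2L$ apart are independent, and each has bounded variance by \eqref{eq-BL}. So $\hat F_k(t)$ and $\av{\hat T(k)}$ have means $\bar F_k(t)$ and $m(k)$, and variances at most $C/n$.

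We use the following fact. If a random tail function is within $\sigma$ of a fixed one in $L^2$ at every point, then the expected supremum of their difference is at most $C\sqrt\sigma$. To see this, compare them at $\lceil\sigma^{-1/2}\rceil$ quantiles of the fixed one, from both sides, and use monotonicity.

This fact gives $\E\sup_t|\hat F_k-\bar F_k|\to0$. By the definition of $\lambda$,
\begin{equation}\label{eq-mix}
\av{|\nu_{\cdot,k}(t)-\bar F^n_k(t)|^2}\le\lambda^2\bar F^n_k(t)(1-\bar F^n_k(t)).
\end{equation}
So the same fact, applied at a uniform site, gives $\av{\sup_t|\nu_{\cdot,k}-\bar F^n_k|}\le C\sqrt\lambda$.

Put $\delta_k=\sup_t|\bar F^n_k-\bar F_k|\le1$. Then $\delta_0=0$. For $k\ge1$, $\bar F_k$ is $1$-Lipschitz, so
\begin{equation}\label{eq-delta}
\delta_k\le\sup_t|\hat F_k-\bar F_k|+2\av{|T^n(k)-\hat T(k)|}^{1/2}.
\end{equation}

Let $g(t)$ be one of $t$, $e^{\theta t}$, $e^{-\theta t}$, and put $R_k=\E\av{|g(T^n(k))-g(\hat T(k))|}$. Write $M_x=M^n_x(k)$. We compare $T^n_x(k+1)$ and $\hat T_x(k+1)$ through the intermediate value $\psi_k(M_x,\xi_x(k+1))$. For the second of the two differences, use
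\[
|g(\psi_k(h,\xi))-g(\psi_k(h',\xi))|\le e^{\theta\xi/a}|g(h)-g(h')| .
\]
For the first, note that given level $k$, both terms are increasing functions of the same weight. Their conditional tail functions differ at $t>M_x$ by at most $Ce^{-a(t-M_x)}\int_{M_x}^t|\nu_{x,k}-\bar F_k|$. Multiplying by $|g'(t)|$ and integrating, we obtain
\[
R_{k+1}\le CR_k+C\,\E\,\frac1n\sum_x\int_{M_x}^\infty|g'(t)|\,e^{-a(t-M_x)}\,|\nu_{x,k}(t)-\bar F_k(t)|\,dt .
\]

For $g(t)=t$, the last term is at most $C(\sqrt\lambda+\E\delta_k)$. By induction and \eqref{eq-delta}, $R_k\to0$ and $\E\delta_k\to0$. This proves the first two assertions.

For $g(t)=e^{\pm\theta t}$, we have $\int|g'|\bar F^n_k(1-\bar F^n_k)\le\av{g(T^n(k))}$. By \eqref{eq-mix} and the Cauchy--Schwarz inequality, the last term is then at most $C\,\E[(\lambda+\delta_k)\av{g(T^n(k))}]$. By Minkowski's inequality, $\|\av{g(T^n(k))}\|_2\le C\av{g(T^n(0))}$. Thus $R_k=o(1)\av{g(T^n(0))}$, which proves the third assertion.
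\end{proof}

\subsection{The steady-state bound}

Fix $\theta=\theta_0$, and $L$ as in Lemma~\ref{lem-drift} with $e^{-\theta c_0L/6}\le1/4$. Choose $\lambda_0$ and $n_0$ so that the $o(1)$ term in Lemma~\ref{lem-finite} is at most $e^{-\theta u_0L/a}$ whenever $\lambda\le\lambda_0$ and $n\ge n_0$. The theorem is trivial for $n<n_0$.

Put $\mathcal V(k)=e^{\theta V_n(k)/3}$. Start from any vector, and apply Lemma~\ref{lem-drift} to the associated mean-field model. In case (I), Lemma~\ref{lem-finite} gives
\[
\E e^{\theta(m_n^+(L)-m_n^+(0))}\le2e^{\theta(s-c_0L)},\qquad \E e^{-\theta(m_n^-(L)-m_n^-(0))}\le2e^{-\theta s}.
\]
Now $m_n$ is non-decreasing, and $(1+\kappa)/3+1/3\le1$. So H\"older's inequality gives
\[
\E\mathcal V(L)\le2e^{-\theta c_0L/6}\,\mathcal V(0)\le\mathcal V(0)/2 .
\]
In case (II), the lower bound on the increase of $m_n$ holds surely. Hence $\E\mathcal V(L)\le C\mathcal V(0)e^{-\theta\kappa\epsilon V_n(0)/6}$.

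In both cases $\E\mathcal V(L)\le\mathcal V(0)/2+C$. In a single level, $\E\mathcal V$ grows by at most a constant factor. For the system started from $T^n(0)\equiv0$ we conclude that
\begin{equation}\label{eq-unif}
\sup_k\E e^{\theta V_n(k)/3}\le C,\qquad\text{and so}\qquad \sup_k\frac1{n^2}\sum_{x,y}\E e^{\theta(T^n_y(k)-T^n_x(k))/3}\le C .
\end{equation}

It remains to return to real time. The total time during which $X_y=k-1$ and $X_x\ge k+j$ is at most $(T^n_y(k)-T^n_x(k+j))^+$. Also, $T^n_x(k+j)-T^n_x(k)$ is at least a sum of $j$ weights independent of $T^n(k)$. By \eqref{eq-unif}, for every $l$,
\[
\frac1{n^2}\sum_{x,y}\E\,\frac1l\int_0^{T^n_y(l)}I\{X_x(t)-X_y(t)>j\}\,dt\le C(1+\theta/3)^{-j}.
\]
As $l\to\infty$, $T^n_y(l)/l\to1/v_n\ge1$ a.s. The ergodic theorem and Fatou's lemma give
\[
\frac1{n^2}\sum_{x,y}\pr\{X_x(\infty)-X_y(\infty)>j\}\le Ce^{-cj}.
\]
Both assertions of Theorem~\ref{thm-width} follow by Jensen's inequality. \qed

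\section{Proof of Theorem~\ref{thm-wave}: The traveling wave}\label{sec-wave}

We show that any two mean-field models merge, up to a shift. In Sections~\ref{sec-bulk}--\ref{sec-squeeze} all models are $B$-tight, and $B$ is fixed. Such a model satisfies
\begin{equation}\label{eq-m}
1\le m(k+1)-m(k)\le C,\qquad |m(k+L)-m(k)-uL|\le C\sqrt L\log(2L).
\end{equation}
The first pair of bounds is immediate from the recursion and tightness. The second follows from Lemma~\ref{lem-comp} with $\theta=L^{-1/2}$, and \eqref{eq-A}.

\subsection{Critical paths return to the bulk}\label{sec-bulk}

\begin{lem}\label{lem-burn}
For all $H$ and $j$ there are $k_0$ and $c>0$ such that, for $k\ge k_0$:

(i) $\pr\{\max_{|y|\le j}T_y(k)\le m(k)-H\}\ge c$;

(ii) $r_{k-1}(t)-r_k(t)\ge c$ whenever $|t-m(k)|\le H$.
\end{lem}

\begin{proof}
(i) Take $i$ large. With probability at least $1/2$, we have $T_y(k-i)\le m(k-i)+i/2$ for all $|y|\le i+j$. Independently, with positive probability, the weights at these sites on the next $i$ levels sum to at most $a$. On both events, $T_y(k)\le m(k)-i/2+1$ for $|y|\le j$.

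(ii) By (i) and tightness, $\pr\{t-R\le T_0(k-1)\le t\}\ge c$ for some fixed $R$. Hence
\[
\bar F_k(t)-\bar F_{k-1}(t)=\pr\{T_0(k-1)\le t<T_0(k)\}\ge ce^{-R}.
\]
The claim follows because $\eta$ is continuous and strictly decreasing.
\end{proof}

\begin{lem}\label{lem-return}
There is $H$ such that the following holds with probability at least $1-Ce^{-cl^{1/4}}$. The critical path to $(0,l)$ satisfies $|h_k-m(k)|\le H$ for at least $\sqrt l/4$ levels $k\in[\sqrt l,l]$.
\end{lem}

\begin{proof}
Since $u_0<u<u_0/a$, we can choose $\epsilon>0$ such that, with $a'=\eta(1-\epsilon)$,
\[
(u_0+\epsilon)/\eta(\epsilon)<u-\epsilon,\qquad(u_0-\epsilon)/a'>u+\epsilon .
\]
Choose $H_0$ such that $\bar F_k(m(k)+H_0)\le\epsilon$ and $\bar F_k(m(k)-H_0)\ge1-\epsilon$ for all $k$. Choose $\ell_0$ with $A_0(\ell_0)>(u_0-\epsilon)\ell_0$.

We may assume that $l$ is large. Let $\ell$ be the least multiple of $\ell_0$ that is at least $\sqrt l$, and put $k_i=i\ell$. Let $\Omega$ be the event that
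\[
|T_y(k)-m(k)|\le\sqrt\ell\quad\text{and}\quad G_y(k,k+\ell)\le(u_0+\epsilon)\ell\qquad\text{for all }|y|\le l,\ k\le l .
\]
By tightness and \eqref{eq-BL}, $\pr(\Omega^c)\le Ce^{-cl^{1/4}}$. Consider the indices $i\ge1$ with $k_{i+1}\le l$.

\emph{The path does not stay high.} On $\Omega$, there is $k\in[k_i,k_{i+1})$ with $h_k\le m(k)+H_0$. Otherwise the rates along this part of the path are at least $\eta(\epsilon)$, and so $h_{k_{i+1}}-h_{k_i}<(u-\epsilon)\ell$. This contradicts \eqref{eq-m} and the definition of $\Omega$.

\emph{The path is often not low.} Let $y_i=y(k_i,m(k_i)-H)$ be the site from Lemma~\ref{lem-high}, with $H$ chosen below. Follow the greedy path with block length $\ell_0$ from $(y_i,k_i)$ down to level $k_{i-1}$. Let $W_j$ be the weight of its top $j$ steps, and put
\[
D_i=\{W_j\ge(u_0-\epsilon)j-H_1\ \text{ for all }j\le\ell\}.
\]
By the law of large numbers, we can choose a constant $H_1$, independent of $l$ and $H$, such that $\pr\{D_i\mid\cG_{k_i+1}\}\ge1/2$. Also $D_i\in\cG_{k_{i-1}+1}$. So the number of events $D_i$ that occur dominates a binomial variable with success probability $1/2$. It is at least $\sqrt l/4$ with probability at least $1-e^{-c\sqrt l}$.

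We have $\psi_k(h,\xi)\ge\min\{h+\xi/a',\,m(k)-H_0\}$. Therefore, on $\Omega$,
\[
T_{y_i}(k_i)\ge\min\Big\{m(k_{i-1})-\sqrt\ell+\frac{W_\ell}{a'},\ \min_{0\le j<\ell}\Big[m(k_i-j-1)-H_0+\frac{W_j}{a'}\Big]\Big\}.
\]
On $D_i$, by \eqref{eq-m} and the choice of $\epsilon$, the right side exceeds $m(k_i)-H$ for a large constant $H\ge H_0$. Lemma~\ref{lem-high} then gives $h_{k_i}>m(k_i)-H$.

On $\Omega\cap D_i$, let $k$ be the first level in $[k_i,k_{i+1})$ with $h_k\le m(k)+H_0$. Either $k=k_i$, or $h_k\ge h_{k-1}>m(k-1)\ge m(k)-C$. For large $H$, both cases give $|h_k-m(k)|\le H$.
\end{proof}

\subsection{A small violation of the order costs a small shift}

Let $T$ and $\tilde T$ be coupled, and put
\[
Z(k,b)=(\tilde T_0(k)-T_0(k)-b)^+ .
\]
If $\E Z(k,b)\le1$, then $b\ge\tilde m(k)-m(k)-1$. In that case $Z(k,b)$ has a uniformly bounded exponential moment, by tightness. Interpolating between $L^1$ and $L^4$, we get
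\begin{equation}\label{eq-interp}
\|Z(k,b)\|_2\le C(\E Z(k,b))^{1/3}.
\end{equation}

\begin{lem}\label{lem-stab}
There is $C_*\ge1$ with the following property. If $\zeta\doteq\|Z(0,b)\|_2\le1$, then for some $b'\in[b,b+C_*\zeta]$ we have $\E Z(l,b')\le C_*\zeta e^{-cl^{1/4}}$ for all $l$.
\end{lem}

\begin{proof}
Put $b_0=b$ and $b_{k+1}=b_k+a^{-1}\mathrm{Lip}(\eta)\,\E Z(k,b_k)$. We have
\[
\int\big(\pr\{\tilde T_0(k)>t\}-\bar F_k(t-b_k)\big)^+dt\le\E Z(k,b_k).
\]
So \eqref{eq-two} gives, for all $h$ and $\xi$,
\begin{equation}\label{eq-absorb}
\tilde\psi_k(h+b_k,\xi)\le\psi_k(h,\xi)+b_{k+1}.
\end{equation}

Let $\gamma$ be the critical path of $\tilde T$ to $(0,l)$, with values $h_k$. Define
\[
g_0=\min\{h_0,\ T_{\gamma_0}(0)+b\},\qquad g_{k+1}=\tilde\psi_k(g_k,\xi_{\gamma_{k+1}}(k+1)).
\]
By \eqref{eq-absorb} and induction, $g_k\le T_{\gamma_k}(k)+b_k$. Hence $Z(l,b_l)\le z_l$, where $z_k=h_k-g_k$. The sequence $z_k\ge0$ is non-increasing, and
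\[
z_0\le Z^*\doteq\max_{|y|\le l}(\tilde T_y(0)-T_y(0)-b)^+ .
\]

Put $\omega_k=\int_{g_k}^{h_k}\tilde r_k\in[az_k,z_k]$. Both endpoints move with the same weight, so $\int_{g_k}^{h_k}\tilde r_{k-1}=\omega_{k-1}$. Consequently,
\[
\omega_{k-1}-\omega_k=\int_{g_k}^{h_k}(\tilde r_{k-1}-\tilde r_k)\ge0 .
\]
Suppose that $k$ is large and $|h_k-\tilde m(k)|\le H$, with $H$ from Lemma~\ref{lem-return}. By Lemma~\ref{lem-burn}(ii), the last integral is then at least $c\min\{z_k,1\}\ge c\,\omega_k/(1+z_0)$.

Outside an event of probability $Ce^{-cl^{1/4}}$, we have $Z^*\le l^{1/4}$ and there are at least $\sqrt l/4$ such levels. In that case $z_l\le CZ^*e^{-cl^{1/4}}$. On the exceptional event, $z_l\le Z^*$. Since $\|Z^*\|_2\le(2l+1)^{d/2}\zeta$, the Cauchy--Schwarz inequality gives $\E Z(l,b_l)\le C\zeta e^{-cl^{1/4}}$. This is summable, and $b'=\lim_kb_k$ has the required properties.
\end{proof}

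\subsection{Squeezing}\label{sec-squeeze}

The next lemma is a strong maximum principle. If one model is nearly below the other and its mean is strictly smaller, then the shift can be reduced.

\begin{lem}\label{lem-strong}
For every $\delta\in(0,1)$ there are $\delta',\epsilon\in(0,\delta]$ and integers $k_0,j$ with the following property. If $k\ge k_0$, $\|Z(k,b)\|_2\le\epsilon$ and $\delta\le m(k)+b-\tilde m(k)\le1/\delta$, then
\[
\|Z(k+j+1,\,b-\delta')\|_2\le\delta'/(2C_*).
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $\delta$. Let $T^\vee$ be the coupled model started at level $k$ from $\max\{\tilde T(k),T(k)+b\}$, and let $r^\vee$ denote its rates. Then $T^\vee\ge\tilde T$. By \eqref{eq-cont},
\begin{equation}\label{eq-vee}
\|T^\vee_0(k+j+1)-T_0(k+j+1)-b\|_2\le C^{j+1}\epsilon .
\end{equation}
At level $k$, the tail functions of $T_0^\vee$ and $\tilde T_0$ are ordered, and they differ by at least $\delta$ in $L^1$. By tightness, half of this difference lies within a fixed distance $H$ of $\tilde m(k)$. As $\eta$ is strictly decreasing, there is $c_1\in(0,1]$ such that
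\begin{equation}\label{eq-c1}
\int_{\tilde m(k)-H}^{\tilde m(k)+H}(\tilde r_k-r^\vee_k)\ge2c_1 .
\end{equation}

Choose $H'$ and $\xi_*\in(0,1]$ so that, for every $i$,
\begin{equation}\label{eq-most}
\pr\{|\tilde M_0(i)-\tilde m(i)|\le H',\ \xi_0(i+1)\ge\xi_*\}\ge1-(4C_*)^{-2}.
\end{equation}
Fix $j\ge H+H'+1$, and let $\mathcal I=[\tilde m(k+j)-H',\ \tilde m(k+j)+H'+1]$. By \eqref{eq-m}, $\mathcal I\subset[\tilde m(k)+H+1,\ \tilde m(k)+C]$. For $t\in\mathcal I$, consider three conditions.
\begin{itemize}
\item $\tilde T_y(k)\le\tilde m(k)-H$ for all $|y|\le j$, and $\tilde T_0(k)\ge\tilde m(k)-R$.
\item The weights above level $k$ in the cone of $(0,k+j)$, other than $\xi_0(k+1)$, sum to at most $ac_1$.
\item $\int_{\tilde M_0(k)}^tr^\vee_k<\xi_0(k+1)\le\int_{\tilde M_0(k)}^t\tilde r_k-c_1$.
\end{itemize}
For large $k_0$ and $R$, the first has probability at least $c$, by Lemma~\ref{lem-burn}(i) and tightness. Given the first, the interval in the third lies in a bounded set, and it has length at least $c_1$ by \eqref{eq-c1}. So all three hold with probability at least $c$.

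When they hold, $T^\vee_0(k+1)>t$ and $\tilde T_0(k+1)\le t-c_1$. The remaining weights add at most $c_1$ along any path. Therefore $\tilde T_0(k+j)\le t<T^\vee_0(k+j)$. It follows that $\tilde r_{k+j}-r^\vee_{k+j}\ge c_2>0$ on $\mathcal I$.

On the event in \eqref{eq-most} with $i=k+j$, the second inequality in \eqref{eq-two} now gives
\[
T^\vee_0(k+j+1)-\tilde T_0(k+j+1)\ge\delta'\doteq\min\{c_2\xi_*,\delta\}.
\]
Off this event the difference is non-negative. Hence
\[
\|(\tilde T_0(k+j+1)-T^\vee_0(k+j+1)+\delta')^+\|_2\le\delta'/(4C_*).
\]
Choose $\epsilon$ so that the bound in \eqref{eq-vee} is at most $\delta'/(4C_*)$, and add the two estimates.
\end{proof}

\begin{lem}\label{lem-merge}
There is a sequence $\alpha_B(k)\to0$ with the following property. For any two coupled $B$-tight models there is $b\in\R$ such that $\|\tilde T_0(k)-T_0(k)-b\|_1\le\alpha_B(k)$ for all $k$.
\end{lem}

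\begin{proof}
We may assume that $m(0)=\tilde m(0)$. By tightness, $\|Z(0,b)\|_2\le1$ for some bounded $b$, and the same holds with the two models exchanged. Lemma~\ref{lem-stab} and \eqref{eq-interp} then give a constant $C_2$ with two properties. First, $|m(k)-\tilde m(k)|\le C_2$ for all $k$. Second, for some $b\le C_2$, $\|Z(k,b)\|_2\to0$ at a rate that depends only on $B$.

Fix a small $\delta\le1/(2C_2)$, and take $\delta',\epsilon,k_0$ from Lemma~\ref{lem-strong}. After a bounded number of levels we have $k\ge k_0$ and $\|Z(k,b)\|_2\le\epsilon$.

If $m(k)+b-\tilde m(k)\ge\delta$, apply Lemma~\ref{lem-strong} and then Lemma~\ref{lem-stab}. After a bounded number of further levels, we again have $\|Z(k,b)\|_2\le\epsilon$, with $b$ reduced by at least $\delta'/2$. This bound forces $b\ge-C_2-1$, so the reduction can happen only a bounded number of times.

Thus, at a level $k$ bounded in terms of $B$ and $\delta$, we have both $\|Z(k,b)\|_2\le\epsilon$ and $m(k)+b-\tilde m(k)<\delta$. Then $\|\tilde T_0(k)-T_0(k)-b\|_1\le3\delta$. By \eqref{eq-interp} and Lemma~\ref{lem-stab}, applied in both directions, this distance stays below $C\delta^{1/3}$ at all later levels. As $\delta\to0$ the corresponding shifts $b$ form a Cauchy family, and their limit has the required property.
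\end{proof}

\subsection{Proof of Theorem~\ref{thm-wave}(i): Existence, uniqueness and attraction}

Extend the weights to all integer levels, and let $T^{(i)}$ be the flat model started at level $-i$. By Corollary~\ref{cor-tight}, these models are $B$-tight with a common $B$. By Lemma~\ref{lem-merge}, the fields $T^{(i)}(0)-A(i)$ are Cauchy in $L^1$ at each site. Their limit $T^*(0)$ is homogeneous, centered, and independent of the weights on positive levels. It has an exponential moment by Fatou's lemma.

Let $T^*$ be the model started from this field. By \eqref{eq-cont}, $T^*(1)=\lim_i(T^{(i)}(1)-A(i))$. Also, $T^{(i)}(1)$ has the law of $T^{(i+1)}(0)$. Hence $A(i+1)-A(i)$ converges, necessarily to $u$, and $T^*(1)$ has the law of $T^*(0)+u$. So $T^*$ is a traveling wave with speed $v$. Its shape has exponential tails, and it is Lipschitz because $\bar F^*_1$ is.

Couple any other model with $T^*$, using independent initial fields. By Corollary~\ref{cor-tight} and Lemma~\ref{lem-merge}, $T_x(k)-T^*_x(k)$ converges in $L^1$ to a constant that does not depend on $x$. This proves uniqueness. Since $\bar F^*_0$ is Lipschitz, it also gives, for some $b$,
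\[
\sup_t|\bar F_k(t)-\bar F^*_0(t-ku-b)|\to0,\qquad k\to\infty .
\]
For each fixed $k$, both functions tend to $0$ as $t\to\infty$. The attraction statement follows. \qed

\subsection{Proof of Theorem~\ref{thm-wave}(ii): Stationary distributions}

Fix $\epsilon\in(0,1)$. Choose $j\ge1$ with $\bar F^*_0(ju)\le\epsilon$ and $\bar F^*_0(u+1-ju)\ge1-\epsilon$. Put $\Delta(k)=m_n(k+1)-m_n(k)$. Let $\Omega_k$ be the event that
\[
|\Delta(k)-u|\le\epsilon,\qquad \sup_t|\bar F^n_{k+i}(t)-\bar F^*_0(t-m_n(k)-iu)|\le\epsilon\quad\text{for all }|i|\le j .
\]
We claim that $\beta_n\doteq\limsup_k\pr(\Omega_k^c)\to0$.

By \eqref{eq-unif}, $\pr\{V_n(k-L)>R\}\le Ce^{-cR}$ for all $k\ge L$. Condition on a value of $T^n(k-L)$ with $V_n\le R$. The associated mean-field model is $B$-tight, with $B=B(R)$. By Lemma~\ref{lem-merge}, for a large $L=L(R,\epsilon)$ it satisfies the analogs of the displayed conditions around level $L$, with $\epsilon/2$ in place of $\epsilon$. Lemma~\ref{lem-finite} transfers them to the finite system, with conditional probability tending to $1$ uniformly. Letting $R\to\infty$ proves the claim.

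Also, $\Delta(k)\le m_n^+(k+1)-m_n^-(k)$. So $\E\Delta(k)^2\le C$ by \eqref{eq-unif}. Since $m_n(l)/l\to1/v_n$ a.s., Fatou's lemma gives $|1/v_n-u|\le\epsilon+C\sqrt{\beta_n}$. Hence $v_n\to v$.

Let $\mathcal D(t)\in[0,1]$ be the distance in the statement of the theorem, computed for $X(t)$. It depends only on the state modulo a common shift. The fraction of particles at or below $i$ at time $t$ is $\bar F^n_{i+1}(t)$, which is monotone in $i$. By the choice of $j$, on $\Omega_k$ we therefore have $\mathcal D(t)\le2\epsilon$ for all $t\in[m_n(k),m_n(k+1)]$. The ergodic theorem, Fatou's lemma and $1/v_n\ge1$ give
\[
\E\mathcal D(\infty)\le\liminf_{l\to\infty}\frac1l\,\E\int_0^{m_n(l)}\mathcal D(t)\,dt\le C\epsilon+C\sqrt{\beta_n}.
\]
Let $n\to\infty$, and then $\epsilon\to0$. \qed

\section{Discussion}\label{sec-disc}

\subsection{Random jump sizes, and a single fixed contact}

Two features of the simulations in \cite{Sci} lie outside our results.

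The first is random jump sizes. With them, a path can move sideways only at levels where a particle lands. The random geometry then contributes to the variance, and Step~1 in the proof of Theorem~\ref{thm-speed}(i) does not control this contribution.

The second is a single fixed contact per site. Theorem~\ref{thm-width} needs $\lambda\le\lambda_0$, so the degree of the contact graph is bounded but must be large in terms of $p$. With one contact, a single slow partner could attract the critical path, and Lemma~\ref{lem-finite} is not available.

\subsection{A conjecture for higher dimensions}

The dimension matters only in the proof of the strict inequality $v<v_0$. For general $d$, the argument of Step~3 yields a delay of order $w^{-d/2}$ per level. For $d\ge2$ this is too small to offset our bound on the cost of confinement. We expect that the restriction comes from the method.

\begin{conj}
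In every dimension, $v<v_0$ whenever $\eta$ satisfies \eqref{eq-eta} and $\eta(\nu)\le1-c\nu$ for some $c>0$.
\end{conj}

By Theorems~\ref{thm-width} and \ref{thm-wave}, this would imply that polling one processor, with any positive probability, synchronizes a lattice of any dimension.

\end{document}
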